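\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EUF}{\ensuremath{\mathcal{EUF}}}
\newcommand{\ua}{\underline a}
\newcommand{\ue}{\underline e}
\newcommand{\uw}{\underline w}
\newcommand{\ux}{\underline x}
\newcommand{\uy}{\underline y}
\newcommand{\uz}{\underline z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Uniform Interpolants in EUF without Completion]{Uniform Interpolants in EUF: Correctness of the DAG Algorithms without Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghilardi, Gianola and Kapur gave two algorithms for computing quantifier-free uniform interpolants in the theory of equality with uninterpreted functions (\EUF), one based on tableaux and one on Horn clauses and conditional DAGs. Their main theorem states that the second algorithm is correct and complete. Its proof analyzes the Knuth--Bendix completion of the diagram of a structure joined with the input. We give a short proof that uses neither diagrams nor completion. Values for the eliminated variables are chosen directly, and one minimal counterexample argument shows that they work. The theorem on the tableaux algorithm follows from the same extension lemma. Both algorithms are left unchanged, and the proofs are self-contained.
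\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The theory \EUF{} of equality with uninterpreted functions is a basic component of SMT solvers. It does not eliminate quantifiers, but it has a useful substitute: every existential formula has a strongest quantifier-free consequence, called its \emph{uniform interpolant} (UI) or \emph{cover}. Model checkers can use UIs in place of quantifier elimination when they compute sets of reachable states~\cite{GM,MSCS}.

Ghilardi, Gianola and Kapur~\cite{GGK20,GGK} proposed two algorithms for computing UIs in \EUF. The \emph{tableaux algorithm} splits on equalities and returns a disjunction. The \emph{conditional algorithm} generates the congruence clauses of the input once, closes them under the replacement of one eliminated variable by another, and reads off a conjunction of Horn clauses. The main result of~\cite{GGK}, Theorem~5.2 there, is that this restricted saturation already yields the UI.

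The difficult half of that theorem is to extend an arbitrary model of the output to a model of the input. In~\cite{GGK}, Robinson's Diagram Lemma turns this into a consistency problem, which is solved by ground Knuth--Bendix completion. An induction on the saturation shows that rewritten function atoms still have their congruence clauses. A second induction, with a case analysis of the completion inferences, traces every literal produced by completion back to a saturated clause. The extension is then obtained from the resulting canonical rewrite system.

Our proof needs none of these steps. Each eliminated variable receives a value in the given model, or the value of an earlier variable, or a new value. If these values violated some saturated clause, a violated clause of least weight could not be rewritten further, and such a clause contradicts the choice of values at once. The congruence clauses of the \emph{input} then say that the function tables can be filled in. The saving comes from rewriting a congruence clause as a whole: we never have to recover it from two separately rewritten atoms, and we never need confluence.

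Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:tab} and~\ref{sec:cond} recall the two algorithms of~\cite{GGK}. Section~\ref{sec:proofs} contains the proofs, the main one being that of Theorem~\ref{thm:main}, and Section~\ref{sec:concl} concludes.

\medskip
\noindent\textbf{Related work.}
The existence of UIs in \EUF{} is older than these algorithms. Covers were introduced in~\cite{GM} and computed by superposition in~\cite{CADE,JAR}. The latter papers also show that a universal theory has UIs exactly when it has a model completion. For the empty theory, the model completion goes back to Winkler~\cite{Win}, with later proofs by Je\v r\'abek~\cite{Jer} and by Kruckman and Ramsey~\cite{KR}. These arguments do not address whether the saturation of the conditional algorithm produces enough clauses, and we know of no proof of that fact other than the one by its authors. The approach through conditional equations goes back to Kapur~\cite{Kap}. Sofronie-Stokkermans~\cite{Sof} uses UI algorithms for \EUF{} as subroutines for theory extensions.

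Several ingredients below are borrowed. From~\cite{GGK} we keep the easy half of the main theorem and the idea of choosing a maximal conditional DAG realized in the model. Lemma~\ref{lem:criterion} is the easy direction of the Cover-by-Extensions Lemma of~\cite{CADE}. Lemma~\ref{lem:ext} is a form of the familiar observation behind Ackermann's reduction~\cite{Ack} and the flat diagrams of~\cite{KR}. Refuting a least violated clause by an inference is the method of Bachmair and Ganzinger~\cite{BG}. Our contribution is the choice of values and of the weight in the proof of Theorem~\ref{thm:main}, which lets this method replace the analysis of completion. No result from these papers is assumed.

\section{Preliminaries}\label{sec:prelim}

Signatures consist of function symbols, with constants regarded as nullary functions. Equality is the only predicate, and $s=t$ is identified with $t=s$. The theory \EUF{} has no axioms, so implication modulo \EUF{} is logical implication. We write $|\cM|$ for the (nonempty) domain of a structure $\cM$. An expression is \emph{over} a set $K$ of variables if all its variables lie in $K$.

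\subsection{Uniform Interpolants}

Let $\phi(\ue,\uz)$ be quantifier-free, where $\ue=e_1,\dots,e_n$ are the variables to be eliminated and $\uz$ are the \emph{parameters}. A \emph{residue} of $\exists\ue\,\phi$ is a quantifier-free formula $\theta(\uz,\ux)$ implied by $\exists\ue\,\phi$; the $\ux$ are arbitrary further variables. A \emph{uniform interpolant} of $\exists\ue\,\phi$ is a residue over $\uz$ that implies every residue.

\subsection{Flat Literals and Clauses}

The letters $a,b$ denote variables of any kind. A \emph{flat atom} has the form $a=b$ or $f(\ua)=b$, where $\ua=a_1,\dots,a_r$. A \emph{flat literal} is a flat atom or a disequality $a\neq b$. A disjunction of UIs is a UI of the corresponding disjunction, and subterms can be named by new existential variables. As in~\cite{GGK}, we therefore take $\phi$ to be the conjunction of a finite set $S_1$ of flat literals.

A \emph{clause} is an implication $\Gamma\to H$, where $\Gamma$ is a finite set of equalities between distinct variables and $H$ is a flat atom or $\bot$. Whenever an identity $a=a$ arises in an antecedent, it is dropped. A flat atom counts as a clause with empty antecedent, and $a\neq b$ as the clause $a=b\to\bot$. The clause $\Gamma\to H$ \emph{subsumes} $\Gamma'\to H'$ if $\Gamma\subseteq\Gamma'$ and $H$ is $H'$ or $\bot$.

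The \emph{congruence clauses} of a set $S$ of flat literals are the clauses
\[
a_1=a_1',\ \dots,\ a_r=a_r'\ \to\ b=b',
\]
one for each pair of atoms $f(\ua)=b$ and $f(\ua')=b'$ in $S$ such that $b$ and $b'$ are different variables. They are consequences of $S$.

\section{The Tableaux Algorithm}\label{sec:tab}

A \emph{state} is a triple $(\delta,\Phi,\Psi)$, standing for $\exists\uy\,\exists\ue\,(\delta\wedge\Phi\wedge\Psi)$. Here $\delta$ is a \emph{DAG}, that is, a list of definitions $y_j=t_j(y_1,\dots,y_{j-1},\uz)$. The sets $\Phi(\uy,\uz)$ and $\Psi(\ue,\uy,\uz)$ consist of flat literals. The initial state is $(\emptyset,\emptyset,S_1)$.

An expression is \emph{$\ue$-free} if it contains no $e_i$. Terms $f(\ua)$ and $f(\ua')$ are \emph{compatible} if, whenever $a_i$ and $a_i'$ are different variables, both are $\ue$-free. The disequalities $a_i\neq a_i'$ at these positions form their \emph{difference set}. The rules below are applied in any order, except that (4) is used only when no other rule applies.

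\begin{itemize}
\item[(1.0)] Delete an atom $t=t$ from $\Psi$. If a literal $t\neq t$ occurs, end the branch with $\Phi:=\bot$ and $\Psi:=\emptyset$.
\item[(1.i)] Given two atoms $f(\ua)=b$ and $f(\ua)=b'$ in $\Psi$, replace the first by $b=b'$.
\item[(1.ii)] Given $e_j=e_i$ in $\Psi$ with $j>i$, delete it and substitute $e_i$ for $e_j$.
\item[(2)] Given $e_i=t$ in $\Psi$ with $t$ an $\ue$-free term, delete it, rename $e_i$ to a new variable $y_j$, and append $y_j=t$ to $\delta$.
\item[(3)] Move an $\ue$-free literal from $\Psi$ to $\Phi$.
\item[(4)] Given two atoms $f(\ua)=b$ and $f(\ua')=b'$ in $\Psi$ with compatible left sides, whose difference set $D$ is disjoint from $\Phi$, branch as follows.
\begin{itemize}
\item[(4.0)] In one branch, replace the second atom by $b=b'$ and add to $\Phi$ the equalities negated in $D$.
\item[(4.1)] For each member of $D$, open a branch in which it is added to $\Phi$.
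\end{itemize}
\end{itemize}

Each rule replaces a state by finitely many states whose disjunction is equivalent to it. A step that does not end its branch lexicographically decreases the following triple: the number of atoms of $\Psi$ with a function symbol, the number of literals in $\Psi$, and the number of disequalities between variables of $\uy\cup\uz$ missing from $\Phi$. So the algorithm stops, with terminal states $(\delta_k,\Phi_k,\Psi_k)$. Its output is
\begin{equation}\label{eq:tab}
\bigvee_k\exists\uy_k\,(\delta_k\wedge\Phi_k).
\end{equation}
Substituting the definitions in $\delta_k$ for the $\uy_k$ gives an equivalent quantifier-free formula, the \emph{unravelling} of~\eqref{eq:tab}.

\section{The Conditional Algorithm}\label{sec:cond}

\subsection{Saturation}

The algorithm first computes a set of clauses in two steps.

\smallskip
\noindent\textbf{Step 1.} Add to $S_1$ its congruence clauses, obtaining $S_2$.

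\smallskip
\noindent\textbf{Step 2.} Saturate $S_2$ under the rule
\[
\frac{\Gamma\to e_j=e_i\qquad\quad \Delta\to H}{\Gamma\cup\Delta'\to H'}\qquad(j>i),
\]
where $\Delta'\to H'$ results from $\Delta\to H$ by replacing one occurrence of $e_j$ by $e_i$. Remove the clauses subsumed by others, and call the result $S_3$.

\smallskip
The set $S_3$ is finite, since only finitely many clauses can be written with the symbols of $\phi$. The two steps are sound and subsumption is transitive, so $S_3$ has the following properties, whether subsumed clauses are removed during the saturation or after it.
\begin{itemize}
\item[(P1)] Every clause of $S_3$ is a consequence of $\phi$.
\item[(P2)] Every clause of $S_2$, and every conclusion of the rule with premises in $S_3$, is subsumed by a clause of $S_3$.
\end{itemize}
The preprocessing in~\cite{GGK} further restricts the literals of $S_1$, but we shall not need this.

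\subsection{Conditional DAGs and Extraction of UIs}

A \emph{conditional DAG} $\delta$ is a possibly empty list of clauses of $S_3$ of the form
\[
\Gamma_1\to w_1=t_1,\quad\dots,\quad\Gamma_s\to w_s=t_s,
\]
where $\uw=w_1,\dots,w_s$ are distinct members of $\ue$, in any order, and $\Gamma_i$ and $t_i$ are over $\uz\cup\{w_1,\dots,w_{i-1}\}$. Let $S_\delta$ be the set of clauses of $S_3$ over $\uz\cup\uw$, and put
\[
D_\delta:=\bigwedge_{i=1}^s\Big(\bigwedge\Gamma_i\wedge w_i=t_i\Big),
\qquad
\phi_\delta:=\forall\uw\,\Big(D_\delta\to\bigwedge S_\delta\Big).
\]
This is the formula $\phi_\delta$ of~\cite{GGK} with its quantifiers moved to the front. Substituting $t_s$ for $w_s$, then $t_{s-1}$ for $w_{s-1}$, and so on, turns it into an equivalent quantifier-free conjunction of Horn clauses over $\uz$. We identify the two formulae. The output of the algorithm is the conjunction $\mathcal C$ of the finitely many $\phi_\delta$.

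\begin{example}\label{ex:run}
Let $S_1$ consist of
\[
f(e_1,z_1)=e_2,\quad f(e_1,z_2)=e_3,\quad g(e_2)=z_3,\quad g(e_3)=e_4,\quad h(e_4)=z_4.
\]
Step 1 adds $z_1=z_2\to e_3=e_2$ and $e_3=e_2\to e_4=z_3$. Step 2 rewrites the second of these by the first and obtains, among other clauses, $z_1=z_2\to e_4=z_3$. This clause forms the only nonempty conditional DAG, and $\mathcal C$ is equivalent to $z_1=z_2\to h(z_3)=z_4$.
\end{example}

\section{Correctness and Completeness Proofs}\label{sec:proofs}

Both proofs rest on two elementary lemmas.

\begin{lemma}\label{lem:criterion}
Let $\psi(\uz)$ be a residue of $\exists\ue\,\phi$. Suppose that whenever $\psi$ holds in a structure $\cM$ under some assignment, $\exists\ue\,\phi$ holds in an extension of $\cM$ under the same assignment. Then $\psi$ is a UI of $\exists\ue\,\phi$.
\end{lemma}

\begin{proof}
Let $\theta(\uz,\ux)$ be a residue, and let $\psi$ hold in $\cM$ under an assignment to $\uz,\ux$. Then $\exists\ue\,\phi$, and hence $\theta$, holds in an extension of $\cM$. Being quantifier-free, $\theta$ holds in $\cM$.
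\end{proof}

A \emph{valuation} over $\cM$ is a map $\nu$ on variables whose values may lie inside or outside $|\cM|$. We call elements outside $|\cM|$ \emph{new}. A term $f(\ua)$ has the value $f^{\cM}(\nu(\ua))$ if no $\nu(a_i)$ is new, and has no value otherwise. We say that $\nu$ \emph{violates} $\Gamma\to H$ if the equalities in $\Gamma$ are true under $\nu$, and $H$ is either $\bot$ or an atom whose two sides have values and these values differ. A clause that subsumes a violated clause is also violated.

\begin{lemma}\label{lem:ext}
Let $S$ be a set of flat literals. If $\nu$ violates no literal of $S$ and no congruence clause of $S$, then $S$ holds under $\nu$ in an extension $\cN$ of $\cM$.
\end{lemma}

\begin{proof}
Let $|\cN|$ be the union of $|\cM|$ and the range of $\nu$. For each symbol $f$, take the table of $f^{\cM}$ and add the entry $\nu(\ua)\mapsto\nu(b)$ for every atom $f(\ua)=b$ in $S$. A conflict with $f^{\cM}$ would violate this atom, and a conflict between two added entries would violate a congruence clause. Fill in the missing entries arbitrarily. The atoms $f(\ua)=b$ of $S$ now hold by construction. The literals $a=b$ and $a\neq b$ hold because they are not violated.
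\end{proof}

\subsection{Correctness and Completeness of the Tableaux Algorithm}

The first theorem is Theorem~5.1 of~\cite{GGK}.

\begin{theorem}\label{thm:tab}
For every run of the tableaux algorithm, the unravelling of~\eqref{eq:tab} is a UI of $\exists\ue\,\phi$ in \EUF.
\end{theorem}

\begin{proof}
The input is equivalent to the disjunction of the terminal states, so it implies~\eqref{eq:tab}. Let $(\delta,\Phi,\Psi)$ be terminal, and let $\delta\wedge\Phi$ hold in $\cM$ under an assignment $\nu$ to $\uy,\uz$. By Lemma~\ref{lem:criterion}, it is enough to satisfy $\Psi$ in an extension of $\cM$. Extend $\nu$ by sending the remaining $\ue$ to distinct new elements.

Rules (1.0), (1.ii), (2) and (3) do not apply. So each literal of $\Psi$ is either an atom $f(\ua)=b$ with some $a_i$ in $\ue$, or a disequality between different variables, at least one of them in $\ue$. Neither kind is violated. Suppose that two atoms $f(\ua)=b$ and $f(\ua')=b'$ of $\Psi$ had $\nu(\ua)=\nu(\ua')$. Their left sides would be compatible, and their difference set would be disjoint from $\Phi$, because $\Phi$ is true. Then (1.i) or (4) would apply. Hence no congruence clause of $\Psi$ is violated, and Lemma~\ref{lem:ext} gives the extension.
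\end{proof}

\subsection{Correctness and Completeness of the Conditional Algorithm}

We now prove the main result, Theorem~5.2 of~\cite{GGK}.

\begin{theorem}\label{thm:main}
The conjunction $\mathcal C$ of the formulae $\phi_\delta$, where $\delta$ ranges over the conditional DAGs built from $S_3$, is a UI of $\exists\ue\,\phi$ in \EUF.
\end{theorem}

\begin{proof}
\emph{The output is a residue.} Let an assignment $\alpha$ satisfy $\phi$, and hence $S_3$ by (P1). Let $\beta$ agree with $\alpha$ on $\uz$ and satisfy $D_\delta$. If $\alpha$ and $\beta$ agree on $w_1,\dots,w_{i-1}$, then $\alpha$ satisfies $\Gamma_i$, so $\alpha(w_i)=\alpha(t_i)=\beta(t_i)=\beta(w_i)$. Thus they agree on all of $\uw$, and $\beta$ satisfies $S_\delta$. This shows that $\phi$ implies each $\phi_\delta$.

Now let $\mathcal C$ hold in $\cM$ under an assignment $\nu$ to $\uz$. By Lemmas~\ref{lem:criterion} and~\ref{lem:ext}, it suffices to extend $\nu$ to a valuation of $\ue$ that violates no clause of $S_2$. By (P2), it suffices that it violate no clause of $S_3$.

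\smallskip
\emph{Choice of values.} Take a longest conditional DAG $\delta$ such that $\exists\uw\,D_\delta$ holds in $\cM$ under $\nu$; the empty DAG has this property. Extend $\nu$ to $K:=\uz\cup\uw$ by witnesses in $|\cM|$. Call an antecedent \emph{enabled} if it is over $K$ and true under $\nu$. Then:
\begin{itemize}
\item[(A)] Every clause of $S_3$ over $K$ is true under $\nu$, because $\phi_\delta$ holds.
\item[(B)] $S_3$ contains no clause $\Gamma\to e_j=t$ with $\Gamma$ enabled, $e_j\notin K$ and $t$ over $K$, because such a clause could be appended to $\delta$.
\end{itemize}
Go through the variables $e_j\notin K$ in increasing order of $j$. If $S_3$ contains a clause $\Gamma\to e_j=e_i$ with $\Gamma$ enabled and $i<j$, choose one, set $\nu(e_j):=\nu(e_i)$, and call $e_j$ \emph{linked} by that clause. Otherwise give $e_j$ a new element not used before, and call $e_j$ \emph{fresh}.

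\smallskip
\emph{No clause of $S_3$ is violated.} The \emph{weight} of a clause is the sum of the indices $j$ over all occurrences in it of variables $e_j\notin K$. Suppose that $S_3$ contains a violated clause, and let $C=(\Delta\to H)$ be one of least weight.

Assume that $C$ contains a variable $e_j$ linked by $\Gamma\to e_j=e_i$. Apply the rule of Step~2 to this clause and an occurrence of $e_j$ in $C$. The conclusion is violated, since $\Gamma$ is true and $\nu(e_j)=\nu(e_i)$. It is lighter than $C$, since $\Gamma$ is over $K$ and $i<j$. By (P2) it is subsumed by a clause of $S_3$, which is again violated and is no heavier. This contradicts the choice of $C$.

So every variable of $C$ is in $K$ or is fresh. Fresh variables have distinct new values, and therefore none of them occurs in a true equality between two different variables of $C$. Hence $\Delta$ is enabled. By (A), $H$ is not over $K$, so it is an atom containing a fresh variable. Both its sides have values, and a term $f(\ua)$ with a fresh argument has none. Thus one side is a fresh variable $e_j$, and the other is over $K$ or is a fresh variable $e_i$. The first case contradicts (B). In the second case $i\neq j$, as the two values differ, say $i<j$. But then $C$ is the clause $\Delta\to e_j=e_i$ with $\Delta$ enabled, and $e_j$ would have been linked.
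\end{proof}

\begin{example}
Return to Example~\ref{ex:run}, and let $\cM$ satisfy $z_1=z_2$ and $h(z_3)=z_4$. The longest DAG gives $e_4$ the value of $z_3$. The variables $e_1,e_2$ are fresh, and $e_3$ is linked to $e_2$. The extension has two new elements, and Lemma~\ref{lem:ext} prescribes one new entry for $f$ and one for $g$. Without Step~2, the variable $e_4$ would be fresh and the congruence clause $e_3=e_2\to e_4=z_3$ would be violated.
\end{example}

\begin{remark}\label{rem:less}
The proof uses only (P1) and (P2), and it applies (P2) only to violated clauses. Hence clauses $\Gamma\to H$ in which $H$ is an identity or belongs to $\Gamma$ may be discarded. Moreover, if $e_j$ is linked by $\Gamma\to e_j=e_i$, then $e_i\notin K$ by (B), while $\Gamma$ is over $K$. So Theorem~\ref{thm:main} remains true if Step~2 uses only left premises whose antecedent contains neither $e_i$ nor $e_j$.
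\end{remark}

\section{Conclusions}\label{sec:concl}

Both algorithms of~\cite{GGK} compute UIs for the same reason: over any model of the output, the eliminated variables can be given values for which the function tables have no conflicts. For the tableaux algorithm, distinct new values suffice. For the conditional algorithm, a longest realized DAG determines the values inside the model, the links determine which new values coincide, and a violated clause of least weight cannot exist. The argument also shows that the extension needs at most one new element for each eliminated variable, and that some inferences of Step~2 can be omitted (Remark~\ref{rem:less}).

\end{document}
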